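\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\fO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\rB}{\rho_{\mathrm{BST}}}
\newcommand{\rL}{\rho_{\mathrm{list}}}
\newcommand{\rT}{\rho_{\mathrm{STT}}}

\title{Link-cut trees are dynamically optimal if and only if splay trees are}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A search tree on a tree (STT) locates a vertex of an underlying tree, in the way that a binary search tree (BST) locates a key on a path. For both structures, the central dynamic question is whether an online algorithm can stay within a constant factor of the best offline one. Sleator and Tarjan [JACM 1985] conjectured that splay trees do so among BSTs. The question for STTs [Bose, Cardinal, Iacono, Koumoutsos, Langerman, SODA 2020; Berendsohn, Kozma, SODA 2022] contains the one for BSTs, and appears to be harder.

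We show that the Sleator--Tarjan conjecture would already settle it. If splay trees are constant-competitive for searches, then link-cut trees, with every vertex stored twice, are constant-competitive among all STTs. This holds on every underlying tree, regardless of its degrees, and also under links and cuts. The converse is true as well.

The main step concerns splay trees alone. The conjecture is equivalent to its extension to lists that are \emph{split, reversed, and concatenated in arbitrary order}. Searches cannot change the order of keys, yet they can simulate these operations with constant overhead. The simulation runs many copies of an instance and takes the two operands of each concatenation from different copies. We do not decide the conjecture itself.
\end{abstract}

\section{Introduction}\label{sec1}

An STT on a tree $\TT$ has some vertex $r$ of $\TT$ as its root, and the subtrees of the root are STTs on the components of $\TT-r$. When $\TT$ is a path, we get the usual BSTs. It is natural to ask how much of the theory of BSTs survives in this wider setting.

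For \emph{static} trees, much of it does. Given a distribution of searches, the best STT can be approximated within any factor above $1$~\cite{BK22}. Berendsohn, Golinsky, Kaplan, and Kozma~\cite{BGKK23} obtain a factor of $2$ in near-linear time, using centroid trees. This paper is about the \emph{dynamic} problem, where the tree may be restructured between searches.

\paragraph{Dynamic optimality.}
Sleator and Tarjan~\cite{ST85} conjectured that splay trees serve every search sequence within a constant factor of the best BST algorithm that knows the sequence in advance. Bose, Cardinal, Iacono, Koumoutsos, and Langerman~\cite{BCIKL20} brought the question to STTs and gave an $\fO(\log\log n)$-competitive algorithm. Berendsohn and Kozma~\cite{BK22} conjectured that their generalization of splaying, SplayTT, achieves a constant ratio.

A constant ratio for STTs gives one for BSTs. In the other direction there is a counting obstacle. BSTs on $n$ keys can serve only $2^{\fO(c+n)}$ sequences at cost $c$. An STT on a star serves \emph{every} sequence of $m$ searches at cost $2m$. Hence STT instances cannot be encoded one-to-one as BST instances of comparable size and cost. We get around this by encoding many copies of an instance at once.

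\medskip

We first fix the models. A \emph{top part} of a rooted tree is a nonempty set of nodes that is closed under taking parents. To \emph{rearrange} a top part $U$ is to replace the search tree by another one in which $U$ is still a top part and the subtrees hanging below $U$ are unchanged. This costs $|U|$. A BST or an STT serves a \emph{search} for $x$ by rearranging a top part that contains $x$.

For STTs we also let the underlying rooted forest change. The operation $\op{link}(u,v)$ makes the root $u$ of one tree a child of a vertex $v$ of another tree. The operation $\op{cut}(u)$ removes the edge from $u$ to its parent $v$. Both are served by a rearrangement that makes $v$ the root of its STT. The STT on $u$ and its descendants is then attached to $v$, or detached from it.

We write $\OPT$ for the least cost of serving a sequence, with freely chosen initial search trees. The \emph{ratio} $\rho(n)$ of an online algorithm is the least number such that its cost is at most $\rho(n)\cdot(\OPT+n')$ on every instance with $n'\le n$ elements, from every initial state. Let $\rB$ be the ratio of splay trees. The Sleator--Tarjan conjecture says that $\rB$ is bounded.

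Let $\rT$ be the ratio of the splay-based link-cut trees of~\cite{ST85}, viewed as STTs, with one modification: each vertex is represented by two consecutive items. Section~\ref{sec:alg} gives the details. Our main result is the following.

\begin{theorem}\label{thm1}
For all $n$,
$$\rB(n)\le \rT(n)\qquad\text{and}\qquad \rT(n)=\fO\big(\rB(2^{8n^3})\big).$$
In particular, link-cut trees are constant-competitive among STTs, on all forests and under searches, links, and cuts, if and only if the Sleator--Tarjan conjecture holds.
\end{theorem}

The models of~\cite{BCIKL20,BK22} charge for pointer moves and rotations. This can only make the offline algorithm more expensive, and it changes the cost of link-cut trees by at most a constant factor. The equivalence therefore holds in those models too.

\paragraph{Splitting and joining.}
The proof goes through a model of independent interest. There are $n$ items, divided into lists, and each list is stored in symmetric order in a binary tree. The operations are as follows.
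\begin{itemize}\itemsep0pt
\item $\op{access}(x)$ rearranges a top part so that $x$ becomes the root of its tree.
\item $\op{split}(x)$ accesses $x$ and detaches its right subtree, if any, as a new list.
\item $\op{join}(x,y)$ takes the last item $x$ of one list and the first item $y$ of another. It accesses both, and makes $y$ the right child of $x$.
\item $\op{reverse}(L)$ replaces the tree of the list $L$ by its mirror image.
\end{itemize}
An operation costs $1$ plus the cost of its accesses. Any two lists may be joined, so the items have no fixed order, and choosing which list to work on is free. Search trees are used in this manner inside link-cut trees and Euler-tour trees~\cite{ST85,Tar97}. Let $\rL$ be the ratio of the algorithm that serves each access by splaying.

\begin{theorem}\label{thm2}
For all $n$,
$$\rB(n)=\fO(\rL(n))\qquad\text{and}\qquad \rL(n)=\fO\big(\rB(2^{n^3})\big).$$
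\end{theorem}

Thus, to refute the Sleator--Tarjan conjecture it would be enough to defeat splay trees with an adversary that may cut and paste at will.

A link-cut tree turns each operation on the forest into operations on lists. Which list operations it issues does not depend on the shapes of its trees. We show that, offline, this way of organizing an STT loses only a constant factor.

\begin{theorem}\label{thm3}
Let $X$ be a sequence of searches, links, and cuts on a forest with $n$ vertices. Let $\sigma(X)$ be the resulting sequence of list operations, for any initial choice of preferred paths. Then
$$\OPT(\sigma(X))=\fO(\OPT(X)+n).$$
\end{theorem}

This theorem does not involve splaying. It turns \emph{any} competitive algorithm for lists into a competitive STT.

The reductions increase the number of keys exponentially. This is harmless for constant bounds, and for bounds that are polynomial in $\log^* n$. A bound of $\fO(\log\log\log n)$ for splay trees would become $\fO(\log\log n)$ in the other two models. The best published bound for splay trees is too weak to give anything nontrivial in this way.

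\paragraph{Structure of the paper.}
Section~\ref{sec2} shows how an adversary can control a splay tree through searches. Section~\ref{sec3} contains the simulation of splits and joins (Theorem~\ref{thm2}). Section~\ref{sec4} treats STTs (Theorems~\ref{thm3} and~\ref{thm1}). Section~\ref{sec5} lists open questions.

\paragraph{Related work.}
Tango trees~\cite{DHIP07} are $\fO(\log\log n)$-competitive BSTs. Chmel et al.~\cite{CHH26} recently proved a ratio of $\fO(\log\log n\cdot(\log\log\log n)^2)$ for splay trees. For the Greedy algorithm, Guo, Pettie, Skora, and Wan~\cite{GPSW26} gave the first sublogarithmic ratio, and Lewenstein~\cite{Lew26} improved it to $\fO(\log\log n)$.

The closest earlier work is that of Levy and Tarjan~\cite{LT19}, who also derive equivalent forms of the conjecture. They show that searches can force a splay tree to follow any BST execution. We use their transformation theorem as a black box (Lemma~\ref{lem:LT}).

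Link-cut trees are due to Sleator and Tarjan~\cite{ST83,ST85}. Their relation to STTs is developed by Berendsohn~\cite{Ber24}. The segments of Section~\ref{sec:seg} are a variant of the Steiner closure of Bose et al.~\cite{BCIKL20}. Our simulation retrieves stored data by undoing earlier steps, an idea familiar from reversible computation~\cite{Ben73}.

\section{Preliminaries}\label{sec2}

Splaying a node $x$ repeats the following step until $x$ is the root. Let $p$ be the parent of $x$. If $p$ is the root, rotate $x$ with its parent (\emph{zig}). If $x$ and $p$ are children on the same side, rotate $p$ and then $x$ (\emph{zig-zig}). Otherwise, rotate $x$ twice (\emph{zig-zag}). The cost is the depth of $x$, where the root has depth $1$.

The effect of a splay depends only on the search path, and subtrees hanging off that path stay intact. Likewise, the two subtrees that $x$ has after any step stay intact for the rest of the splay. Splaying commutes with taking mirror images.

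\begin{lemma}[Levy and Tarjan~\cite{LT19}]\label{lem:LT}
For any two BSTs on the same $k\ge4$ keys, there is a sequence of splays of total cost $\fO(k)$ that transforms the first into the second.
\end{lemma}

\paragraph{Configurations.}
A \emph{configuration} is a pair $(T,S)$ of BSTs on the same keys. We think of $T$ as the splay tree and of $S$ as the offline tree. A \emph{common subtree} is an interval $J$ of keys that forms a subtree in both trees, and that is reached from the root through the same sequence of keys in both. The length of this sequence is the \emph{level} of $J$. The two subtrees, denoted $T[J]$ and $S[J]$, may have different shapes.

We keep a \emph{cursor} on a common subtree $J$, initially the whole tree, and allow three kinds of \emph{moves}.
\begin{itemize}\itemsep0pt
\item \emph{Walk.} Move the cursor to the parent subtree or, if $T[J]$ and $S[J]$ have the same root, to a nonempty child subtree. The cost is $1$.
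\item \emph{Steer.} Take a set $U$ that is a top part of both $T[J]$ and $S[J]$. Rearrange it to any shape, the same in both trees. The cost is $|U|$.
\item \emph{Splay.} Splay a key $x$ within $T[J]$. Rearrange a top part $U$ of $S[J]$ so that $x$ becomes its root. The cost is $|U|$, and the \emph{gain} is the depth of $x$ in $T[J]$.
\end{itemize}

\begin{lemma}\label{lem:moves}
Suppose that a sequence of moves on $N$ keys has total cost $K$ and total gain $G$. Then $G=\fO\big(\rB(N+4)\cdot(K+N)\big)$.
\end{lemma}

\begin{proof}
We construct a search sequence on $N+4$ keys that costs a splay tree at least $G$, and an offline tree $\fO(K)$.

Suppose that $U$ is a top part of both of these trees and that $|U|\ge4$. By Lemma~\ref{lem:LT}, searches for keys of $U$ can give it any desired shape in the splay tree. We may assume that there is at least one search. During the first search, the offline tree rearranges $U$ to match the splay tree, and afterwards it imitates the splays. It pays $\fO(|U|)$ in total. We call this \emph{forcing} $U$.

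Add keys $a_0<a_1$ below all others and $b_0>b_1$ above all others. Let $J$ be the position of the cursor. Denote the keys on the path to $J$ by $a_2<\dots<a_i$ and $b_2>\dots>b_j$, according to whether they lie to the left or to the right of $J$. (We take $i=1$, or $j=1$, if there are none.) Between moves, both trees have the following form.
\begin{itemize}\itemsep0pt
\item The keys $a_0,b_0,a_i,b_j$ form a path from the root, and $J$ is the left subtree of $b_j$.
\item The keys $a_{i-1},\dots,a_1$ form a path of left children below $a_i$. The keys $b_{j-1},\dots,b_1$ form a path of right children below $b_j$.
\item The remaining subtrees, including $J$, are those of $T$ in the splay tree and those of $S$ in the offline tree.
\end{itemize}
Let $F=\{a_0,b_0,a_i,b_j\}$. To walk to a child, we force $F$ together with the root of $J$, which becomes $a_{i+1}$ or $b_{j+1}$. To walk back, we force the same five keys. To steer $U$, we force $F\cup U$.

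Consider a splay move, and let $p$ be the root of $T[J]$. If $x<p$, we first force $F$ so that $J$ becomes the right subtree of $a_i$. We then search for $x$. The steps inside $J$ are those of splaying $x$ within $T[J]$, except that a final zig is replaced by a double step. By our choice of the parent of $J$, this step is a zig-zag, so its first rotation is that zig.

Hence the keys of $J$ on either side of $x$ end up in two subtrees of the intended shapes, and $F\cup\{x\}$ is a top part of the splay tree. The offline tree serves this search by rearranging $U$ as prescribed, at cost $|U|+4$. Finally we force $F\cup\{x\}$ to restore the form above, with $x$ at the root of $J$. The search for $x$ has cost the splay tree at least the gain of the move.
\end{proof}

\section{Simulating splits and joins by searches}\label{sec3}

Two features of the list model are missing from the BST model: the free choice among many lists, and the freedom to reorder. We remove them one at a time.

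An \emph{object} is a pair $(T,S)$ of binary trees on the same nonempty list of items. A \emph{program} starts with one object and modifies a collection of objects by the following steps and their mirror images.
\begin{itemize}\itemsep0pt
\item \emph{Access.} Splay an item $x$ in $T$, and rearrange a top part $U$ of $S$ so that $x$ becomes its root. The cost is $|U|$, and the gain is the depth of $x$ in $T$.
\item \emph{Detach.} If $T$ and $S$ have the same root, remove its right subtrees and make them a new object.
\item \emph{Attach.} Take one object whose last item $x$ is the root of both trees, and another whose first item $y$ is the root of both trees. Make $y$ the right child of $x$ in both.
\item \emph{Add.} Append a new last item to an object, and make it the root of both trees.
\item \emph{Drop.} Discard an object that consists of a single item.
\end{itemize}
Steps other than accesses have cost $1$ and gain $0$. The \emph{width} of a program is the largest number of objects present at one time. Its \emph{size} is the largest total number of items.

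\subsection{From lists to programs of constant width}

\begin{lemma}\label{lem:batch}
Consider at most $n$ list operations on $n$ items. Suppose that splaying pays $G$ for their accesses, and that some offline execution costs $K$, each from arbitrary initial trees. Then there is a program of constant width and size $\fO(n^2)$, with $\fO(n^2)$ steps, cost $\fO(nK+n^2)$, and gain at least $nG$.
\end{lemma}

\begin{proof}
The splay tree and the offline tree of a list form an object. Along with it we keep its mirror image, to which we apply the mirrored operations. A reversal then merely exchanges the names of two objects. Every other operation consists of $\fO(1)$ access, detach, and attach steps. There are at most $2n$ objects.

Two objects $A$ and $B$ can be packed into one: add a last item $x$ to $A$, add a first item $y$ to $B$, and attach. Three detach steps and two drop steps recover $A$ and $B$ unchanged. By nesting such pairs, a single object can serve as a \emph{stack} of objects, with $\fO(1)$ steps per push or pop.

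For each of the at most $2n$ objects we keep a stack of $n$ identical copies. These stacks are themselves kept on one main stack, which is the initial object of the program.

To apply a step, we pop the main stack onto an auxiliary stack until we have found the one or two stacks of operands. We then repeat the following $n$ times: pop the operands, apply the step, and push each result onto a new stack of its own kind. Finally, we push all stacks back onto the main stack. Apart from the $n$ applications of the step itself, this takes $\fO(n)$ steps of unit cost. Only $\fO(1)$ objects are present at any time.
\end{proof}

\subsection{From programs to searches}

\begin{lemma}\label{lem:sim}
Fix a constant $c$. Consider a program of width at most $c$ and size $s$, with $m\ge1$ steps, cost $K$, and gain $G$. Let $M=2cm+s$. Then there is a sequence of moves on at most $(s+2)M^m$ keys with cost $\fO(M^m(K+s))$ and gain at least $M^mG/2$.
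\end{lemma}

The idea is as follows. Suppose that we need to concatenate $A$ and $B$, but $B$ lies to the left of $A$. We produce $M$ copies of the situation side by side,
$$B_1\;A_1\;\big|\;B_2\;A_2\;\big|\;B_3\;A_3\;\big|\;\cdots$$
and concatenate $A_i$ with $B_{i+1}$. All keys between the two are hidden in one subtree below the new list, where its splays do not reach them. When we have finished with this list, we undo its history to recover the hidden keys, and go on to the next $i$. Only a few copies at the two ends are wasted.

\begin{proof}
A common subtree $J$ \emph{holds} the object $(T',S')$ if some set $W\subseteq J$ is a top part of both $T[J]$ and $S[J]$, with shape $T'$ in the first and $S'$ in the second. The subtrees hanging below $W$ are its \emph{fillers}. To \emph{spend} the object is to steer $W$ to the shape $S'$. This costs at most $s$, and it changes neither $S$ nor the fillers.

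For $t=0,\dots,m$ we construct a \emph{$t$-gadget}. This is a configuration together with a schedule of moves that is interrupted by \emph{pauses}. At each pause the cursor is at the root of the gadget, and the following hold.
\begin{enumerate}[(a)]\itemsep0pt
\item Each object present after step $t$ is held by a common subtree of level at most $2c+1$.
\item Any two of these subtrees are disjoint, unless one is a filler of the other that hangs directly from its root, and that root is the same in both trees.
\item The schedule resumes from the configuration in which all these objects have been spent and nothing else has changed.
\end{enumerate}
By (b), spending one of the objects leaves the others held. The $0$-gadget is the initial object of the program, with one pause and no moves.

\paragraph{The construction.}
The $t$-gadget consists of $M$ copies $H_1,\dots,H_M$ of the $(t-1)$-gadget and $M+1$ new keys, in the order
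$$z_0<H_1<z_1<\dots<H_M<z_M.$$
The keys $z_i$ form a top part of both trees. In \emph{position $i$}, the root is $z_i$, the keys $z_{i-1},\dots,z_0$ form a path of left children, and $z_{i+1},\dots,z_M$ form a path of right children. The gadget starts in position $0$. Changing the position by one is a steer of cost $2$. In position $i$, the copies $H_{i+1},\dots,H_{i+c}$ are common subtrees of constant level.

Let $O_1,\dots,O_r$ be the objects present before step $t$, where $r\le c$. If the step is an attach, we number them so that its operands are consecutive and in the order of concatenation. If it adds a last item, we let the operand be $O_r$. If it adds a first item, we let the operand be $O_1$.

The schedule has one \emph{phase} for each pause of the $(t-1)$-gadget. A phase sweeps over the positions three times, returning to position $0$ after each sweep.
\begin{enumerate}\itemsep0pt
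\item In the first sweep, we walk into each $H_i$ and run it to its next pause.
\item In the second sweep, we play one \emph{round} in each position $i=0,\dots,M-c$. The round selects the copy of $O_j$ in $H_{i+j}$, for $j=1,\dots,r$. It then performs step $t$, pauses, and undoes the step, as described below. Its net effect is to spend the selected copies.
\item In the third sweep, we spend the fewer than $c^2$ copies that were not selected.
\end{enumerate}
No copy is selected twice. After the phase all copies are spent, so every $H_i$ can resume.

\paragraph{Performing the step.}
Let $J_1<\dots<J_r$ be the subtrees that hold the selected copies. The keys on the paths to them form a top part of both trees, of constant size. This set contains the \emph{border keys}, by which we mean the keys immediately before and after each $J_j$. We steer it so that the at most $2c$ border keys form a top part. Each $J_j$ now hangs directly from a border key, so its level is at most $2c$.

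What follows depends on the kind of step. Mirror images are handled symmetrically.
\begin{itemize}\itemsep0pt
\item \emph{Access in $O_j$.} We walk to $J_j$, make the corresponding splay move, and walk back. The search path avoids the fillers, so the move has the same effect, cost, and gain as the step.
\item \emph{Detach in $O_j$.} No move is needed. The right child subtree of $J_j$ holds the new object. The subtree $J_j$ holds the rest, with that child subtree as a filler.
\item \emph{Attach $O_j$ and $O_{j+1}$.} The roots $x$ of $J_j$ and $y$ of $J_{j+1}$, together with the border keys, form a top part of both trees. We steer it so that the interval from $\min J_j$ to $\max J_{j+1}$ becomes a subtree with root $x$, whose right child is $y$. All keys between $x$ and $y$ now lie in the left subtree of $y$, which is a filler.
\item \emph{Add a last item to $O_r$.} We steer the border keys so that the largest one becomes the root of the subtree on all keys from $\min J_r$ onwards. This key plays the new item, and its right subtree is a filler.
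\item \emph{Drop $O_j$.} No move is needed, and a one-item object is already spent.
\end{itemize}
In every case (a) and (b) hold, and we pause.

\paragraph{Undoing the step.}
When the schedule resumes, the resulting objects have been spent. Thus $T$ agrees with $S$ on their items, and $S$ is as we left it. We go through the steer and splay moves of this round in reverse order. For each, we steer the set $U$ that it rearranged back to the shape it previously had in $S$.

These steers are legal. For the splay move, $U$ consists of items of a spent object, so it is a top part of the subtree in $T$ as well as in $S$. For the other moves, spending has not moved any key of $U$. Indeed, the only items of resulting objects that lie in $U$ are $x$, $y$, or an added item, and these had the same place in both trees.

At the end, $S$ is restored, and $T$ differs from its state before the round only in that the selected copies are spent.

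\paragraph{Counting.}
Let $k_t\ge1$ and $g_t$ be the cost and the gain of step $t$, and let $P=M-c+1$. A $t$-gadget has $P^{t-1}$ phases and $P^t$ pauses. Not counting the schedules of the $H_i$, a phase has cost $\fO(Mk_t+s)=\fO(Mk_t)$ and gain $Pg_t$.

We run the $m$-gadget, and at each of its pauses we spend the objects at cost $\fO(s)$. It contains $M^{m-t}$ copies of the $t$-gadget, and each of these runs at least to its last pause. The total cost is at most
$$\sum_{t=1}^m M^{m-t}P^{t-1}\cdot\fO(Mk_t)+P^m\cdot\fO(s)=\fO\big(M^m(K+s)\big).$$
Since $(P/M)^m\ge1-cm/M\ge 1/2$, the total gain is
$$\sum_{t=1}^m M^{m-t}P^tg_t\ \ge\ P^mG\ \ge\ M^mG/2.$$
Finally, the number $N_t$ of keys in a $t$-gadget satisfies $N_0\le s$ and $N_t+2=MN_{t-1}+M+3\le M(N_{t-1}+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For the first bound, view a search sequence as a sequence of accesses to one list. Suppose that an offline BST rearranges the sets $U_1,U_2,\dots$. By rearranging $U_{i-1}\cup U_i$ at the $i$-th access, it can bring each searched key to the root, at no more than twice the cost.

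For the second bound we may assume that $n$ is large, as $\rL(n)=\fO(n)$ trivially. Divide a sequence of list operations into batches of $n$, the last one possibly shorter. Let $G$ and $K$ be the cost of the splays and the cost of an optimal execution within one batch.

Lemmas~\ref{lem:batch} and~\ref{lem:sim} give a sequence of moves with gain at least $M^mnG/2$ and cost $\fO(M^m(nK+n^2))$, where $M,m=\fO(n^2)$. The number of keys is $\fO(M^mn^2)=2^{\fO(n^2\log n)}$. We apply Lemma~\ref{lem:moves} and divide by $M^mn$ to get
$$G=\fO\big(\rB(2^{n^3})\cdot(K+n)\big).$$
Every batch except the last has $K\ge n$. Summing over the batches proves the claim.
\end{proof}

\section{Search trees on trees}\label{sec4}

\subsection{Link-cut trees}\label{sec:alg}

Each vertex of the underlying forest has at most one \emph{preferred} child. This divides the forest into downward \emph{preferred paths}. A path $w_1,\dots,w_k$ is stored as the list
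$$w_1^-,\ w_1,\ w_2^-,\ w_2,\ \dots,\ w_k^-,\ w_k,$$
with two items per vertex. A search for $x$ runs the procedure $\op{expose}(x)$:
\begin{enumerate}\itemsep0pt
\item Do $\op{access}(x)$.
\item While the first vertex $w$ on the path of $x$ has a parent $v$, do $\op{split}(v)$ and $\op{join}(v,w^-)$.
\item Do $\op{access}(x)$.
\end{enumerate}
The operation $\op{link}(u,v)$ runs $\op{expose}(v)$ and adds a non-preferred edge. The operation $\op{cut}(u)$, where $v$ is the parent of $u$, runs $\op{expose}(v)$ and $\op{split}(v)$ and removes the edge. This defines $\sigma(X)$. The cost of the link-cut tree is the cost of serving $\sigma(X)$ by splaying.

We check that this is an STT algorithm. The splay tree of a list defines a BST on the vertices of the path, as follows. The root for an interval of vertices is the vertex that owns the highest of their items. We hang the BST of each path from the parent of its first vertex. The result is an STT, and the detaching and attaching in splits and joins do not change it.

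Consider a splay with search path $W$. If an interval of vertices has an item in $W$, then its highest item is in $W$, both before and after the splay. Any other interval lies in a subtree that stays intact. So the splay rearranges a top part of at most $|W|$ vertices in the BST of the path. This can be done with $\fO(|W|)$ pointer moves and rotations; see, e.g.,~\cite{DHIKP09}.

The procedure works upwards from the path of $x$. On each path it accesses the vertex from which the previous path hangs. The vertices it touches therefore form a top part of the STT that contains $x$. Their number is at most the cost of the list operations, and the number of pointer moves and rotations is at most proportional to that cost.

\subsection{Segments}\label{sec:seg}

We now extract BSTs on downward paths from an arbitrary STT.

Let $C$ be a connected set of vertices in the underlying forest, and let $p\in C$. A child of $p$ is an \emph{exit} of $p$ with respect to $C$ if its subtree in the forest is not contained in $C$. A \emph{segment} of $C$ is a maximal sequence $p_1,\dots,p_k$ of vertices of $C$ that have exactly one exit each, such that $p_{i+1}$ is the exit of $p_i$.

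\begin{lemma}\label{lem:cut}
Let $u\in C$. There is a vertex $p$ such that every segment of $C$ that avoids $p$ is a segment of a component of $C-u$. If a segment contains $p$, then its nonempty parts before and after $p$ are segments of components of $C-u$. The vertices of all these segments keep their exits.
\end{lemma}

\begin{proof}
We may assume that some vertex of $C$ has an exit. Then the topmost vertex of $C$ has one. Let $p$ be the lowest vertex with an exit on the path from the top of $C$ to $u$.

Let $q\ne p$ be a vertex with an exit. Then $q\neq u$, so $q$ lies in a component $C'$ of $C-u$. A child of $q$ is an exit with respect to $C'$ exactly if it is an exit with respect to $C$ or its subtree contains $u$. In the latter case the subtree also contains $p$, so the child was an exit already. Thus $q$ keeps its exits.

The vertex $p$ either equals $u$ or gains an additional exit, towards $u$. So it lies in no segment of a component. Finally, the vertices just before and after a segment of $C$, where they exist, are outside $C$ or have at least two exits. Hence no segment becomes longer.
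\end{proof}

Fix an STT for each tree of the forest. A segment of the vertex set of one of their subtrees is called \emph{live}. By Lemma~\ref{lem:cut}, a live segment $I$ passes unchanged down the STT until, in the subtree rooted at some vertex $u$, it is divided at a vertex $p$. We call $u$ the \emph{owner} of $I$. Each vertex owns at most one segment.

Let $B(I)$ be the BST on $I$ with root $p$, whose subtrees are defined recursively from the two parts of $I$. Each subtree of $B(I)$ is the tree of a live segment.

\begin{lemma}\label{lem:live}
The following hold.
\begin{enumerate}[(i)]\itemsep0pt
\item If two live segments intersect, then the tree of one is a subtree of the tree of the other, and their common vertices have the same exits.
\item The root $x$ of an STT lies in no live segment. Its proper ancestors in the forest, if any, form a live segment whose exits lead towards $x$.
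\item Rearranging a top part $U$ does not affect the segments owned by vertices outside $U$, nor their trees and exits.
\item Adding or removing an edge in a link or a cut does not affect any live segment, nor its tree and exits.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the two STT subtrees are nested, and we apply Lemma~\ref{lem:cut} along the way from the larger to the smaller.

For (ii), the only subtree that contains $x$ is the whole tree, in which there are no exits. In the component above $x$, the exits are exactly the children whose subtrees contain $x$.

For (iii), a segment and its tree are determined by the STT subtree of its owner.

For (iv), the upper endpoint $v$ of the edge is the root of its STT. A subtree of the forest changes only if it contains $v$. Such a subtree is not contained in any STT subtree that avoids $v$, either before or after the change.
\end{proof}

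\subsection{The offline execution}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix an optimal STT execution of $X$. At twice the cost, we may serve each search by two rearrangements, the first of which brings the searched vertex to the root. Then $x$ is the root of its offline STT whenever $\op{expose}(x)$ is called.

It is enough to maintain a BST on the \emph{vertices} of each preferred path. To obtain a tree on the items, insert $w^-$ as the right child of the vertex that precedes $w$, above the right subtree of that vertex. For the first vertex $w$ of the path, put $w^-$ above the root. Rearranging $k$ vertices then amounts to rearranging at most $2k+1$ items.

Suppose that $v$ is the root of the BST on vertices. One rotation brings the item $v$ to the top, and we revert this rotation at the next access. The operations $\op{split}(v)$ and $\op{join}(v,w^-)$ thus cost $\fO(1)$. They detach the right subtree of $v$ and replace it by the BST of the path of $w$.

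\paragraph{The potential.}
We build the trees $B(I)$ only when an expose passes through them. Some live segments are marked as \emph{built}; initially none is. We maintain the following for every built segment $I$.
\begin{itemize}\itemsep0pt
\item $B(I)$ is a subtree of the BST of a preferred path.
\item The segments of the subtrees of $B(I)$ are built.
\item The exit of each vertex of $I$ is its preferred child.
\end{itemize}
A vertex is \emph{loose} if it lies in no built segment. The BST ancestors of a loose vertex are loose. The \emph{spine} of a BST is the path from its root to its last vertex. Define
$$\Phi=\#\{\text{live segments that are not built}\}+\#\{\text{loose vertices not on a spine}\}.$$
Initially $\Phi\le2n$.

When the offline STT rearranges $U$, we regard the segments owned by vertices of $U$ as replaced by new, unbuilt ones. By Lemma~\ref{lem:live}(iii), this creates at most $|U|$ unbuilt segments. It also makes at most $|U|$ vertices loose, namely the roots of the trees of the replaced segments. So $\Phi$ grows by at most $2|U|$. By Lemma~\ref{lem:live}(iv), adding or removing an edge does not change $\Phi$.

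It remains to serve an expose at constant amortized cost.

\paragraph{Serving an expose.}
Let $A$ be the set of proper ancestors of $x$ in the forest. By Lemma~\ref{lem:live}(ii), $A$ is empty or a live segment. Let $\ell$ be the number of loose vertices in $A$.

Each preferred path that meets $A\cup\{x\}$ does so in a prefix, ending at some vertex $v$. Either $v=x$, or $v\in A$ and the exit of $v$ is not its preferred child. In both cases $v$ is loose, by Lemma~\ref{lem:live}(i) and~(ii). In particular, there are at most $\ell+1$ such paths, and only loose vertices change their preferred child.

We serve the first access to $v$ by rearranging its search path, which consists of loose vertices. We make $v$ the root. The vertices of the search path that come after $v$ become a path of right children, and the others are arranged arbitrarily. Let $a_v$ be the number of the former. At most one of them was on the spine before, and all are on it now. No vertex after $v$ leaves the spine, and the later splits and joins preserve this.

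Before the final access to $x$, the loose vertices of $A$ and the vertex $x$ form a top part of the joined tree. We rearrange it so that $x$ is the root, with left subtree $B(A)$ and with its right subtree unchanged. This is possible because, by Lemma~\ref{lem:live}(i), the trees of the built segments that meet $A$ are subtrees of $B(A)$. We then mark the segments of all subtrees of $B(A)$ as built. Exactly $\ell$ of them were not built before.

The total cost is $\fO(1+\ell+\sum_v a_v)$. The potential drops by at least $\ell+\sum_v\max(a_v-1,0)$. As the sums have at most $\ell+1$ terms, the cost is at most a constant times one plus the drop in $\Phi$.

The additional split in a cut takes place at a loose root. It costs $\fO(1)$ and does not change $\Phi$. Summing over all operations gives $\OPT(\sigma(X))=\fO(\OPT(X)+n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The sequence $\sigma(X)$ uses $2n$ items. By Theorem~\ref{thm3}, $\rT(n)=\fO(\rL(2n))$, and the upper bound follows from Theorem~\ref{thm2}.

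For the lower bound, let the forest be a single preferred path. Start from any BST on its vertices, and insert the items $w^-$ as leaves. Searches never touch these leaves and cause no splits or joins. The link-cut tree therefore acts as a splay tree on the vertices, and the offline STTs are exactly the BSTs.
\end{proof}

\section{Conclusions}\label{sec5}

We have shown that dynamic optimality of splaying is the same question for searches on a path, for lists that are cut and pasted, and for STTs on a changing forest. The question itself remains open. A proof needs to handle only the first setting, and a counterexample may use the full freedom of the second.

It would be interesting to reduce the number of keys in Theorem~\ref{thm2}. With quasi-polynomially many, the bound of Chmel et al.~\cite{CHH26} would carry over directly to lists and link-cut trees.

Our join accesses the items on both sides of the new edge, and the simulation hides the unused keys between these two items. This is why we store every vertex twice. We do not know whether the equivalence extends to the one-sided join and the unmodified link-cut trees of~\cite{ST85}, or to SplayTT.

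Finally, the simulation relies on splaying treating identical copies of a list identically, which an arbitrary online algorithm need not do. Does the existence of \emph{some} constant-competitive BST imply the existence of a constant-competitive algorithm for lists? By Theorem~\ref{thm3}, this would give one for STTs as well.

\end{document}
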